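\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\medskip \noindent {\bf Proof.}}{\hfill $\square$ \medskip}
\numberwithin{equation}{section}

\def\Ds{{\cal D}}
\def\Fs{{\cal F}}
\def\Hs{{\cal H}}
\def\Ks{{\cal K}}
\def\Os{{\cal O}}
\def\Ps{{\cal P}}
\def\Rs{{\cal R}}
\def\Ws{{\cal W}}
\def\Pid{{\Ps_+^{\uparrow}}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\Uh{\widehat{U}}
\def\supp{{\rm supp}\,}
\def\Im{{\rm Im}\,}
\def\Re{{\rm Re}\,}

\begin{document}
\title{Geometric Modular Action and the Arrow of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The condition of geometric modular action (CGMA) selects
Poincar\'e invariant states on Minkowski space, but it does not imply
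positivity of the energy. We show that the selected states are
nevertheless vacua at spacelike distances. For every net generated by
double cones, the modular operator of a wedge produces a second
representation of the translations. It satisfies the relativistic
spectrum condition and governs the correlations of spacelike separated
observables. For scalar fields subject to a growth bound, all $n$--point
functions agree at the Jost points with those of a unique Wightman
vacuum. In the presence of the Reeh--Schlieder property the CGMA also
excludes scalar tachyons, so the two--point function of a scalar field is
the sum of a positive and a negative energy term. If each generating field
has only one of these terms, the theory is the tensor product of a vacuum
theory and a time--reversed vacuum theory.
\end{abstract}

\section{Introduction}

A vacuum on Minkowski space is customarily defined by translation
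invariance and positivity of the energy. Neither property has a
counterpart on a general space--time, and this led to the proposal to
characterize vacua by their modular structure \cite{BS1,BDFS}. The
condition of geometric modular action (CGMA) requires the modular
conjugation of each wedge algebra to permute the wedge algebras. On
Minkowski space it yields a representation of the Poincar\'e group which
leaves the state invariant \cite{BDFS,BS2}. Buchholz and Summers showed in
\cite{BS3} that it also controls degenerate invariant states and broken
internal symmetries, much as the spectrum condition does.

Yet the CGMA does not entail the spectrum condition \cite{BDFS}. The
simplest way to see this is to take two vacuum theories with the
Bisognano--Wichmann property \cite{BiWi}, reverse the direction of time in
one of them, and form the tensor product. It has therefore been unclear
what kind of state the CGMA selects. A priori its correlations might bear
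no resemblance to those of a vacuum. Its fields might be tachyonic, and
matter of positive and of negative energy might interact.

Previous results do not reach this question. Borchers' theorem \cite{Bor1}
and the analysis of generalized free fields in \cite{GaYn} assume the
spectrum condition. Where that condition has been derived, the input was a
hypothesis on the modular \emph{groups}: Borchers' commutation relations
\cite{Wi}, modular covariance \cite{BGL,GuLo}, the modular stability
condition \cite{BDFS,BFS}, or the Bisognano--Wichmann property
\cite{MoNe}. Here no hypothesis on the modular groups is made.

In Section 2 we show that a state satisfying the CGMA is always a ground
state of a canonical Hamiltonian. This operator is the time component of a
four--momentum with spectrum in the forward cone, and it determines the
correlations along chains of spacelike separated observables. In Section 3
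we reconstruct from these correlations a complete Wightman theory, for
scalar fields obeying a growth bound. Thus no correlation function at a
Jost point can tell such a state from a vacuum. Section 4 deals with the
actual energy--momentum. We prove that scalar tachyons cannot occur, and
that fields of positive and of negative energy cannot interact. For
theories generated by such fields, the tensor product above is the only way
in which the spectrum condition can fail. The factorization is not proved
for generating fields which contain both signs of the energy.

The starting point is the positivity of $\omega(JAJA)$ for $A$ in a wedge
algebra. Casini \cite{Ca} studied it as a consequence of the Wightman
axioms and called it wedge reflection positivity; we use it in the opposite
direction. The tools of Sections 2 and 3 are adapted from Euclidean field
theory: the reconstruction of Osterwalder and Schrader \cite{OS}, multiple
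reflection bounds \cite{GlJa}, and symmetric local semigroups
\cite{Fr,KlLa,FOS}, cf.\ also \cite{NeOl}. That $\Delta^{1/4}$ turns a
one--sided symmetry into a contraction is known from \cite{Bor2,ArZs}.

\section{Modular action and a positive Hamiltonian}

We work in the setting of \cite{BS3}. Let $\Ws$ be the set of wedges in
four--dimensional Minkowski space, $\{\Rs(W)\}_{W\in\Ws}$ a family of von
Neumann algebras on a separable Hilbert space $\Hs$, and $\Omega$ a unit
vector with vector state $\omega$. For a double cone $\Os$, let $\Rs(\Os)$
be the intersection of the algebras $\Rs(W)$ with
$W \supset \overline{\Os}$. Our standing assumptions are as follows.

\begin{enumerate}
\item[(a)] The map $W \mapsto \Rs(W)$ is injective and preserves
inclusions. Each $\Rs(W)$ is generated by the algebras $\Rs(\Os)$ with
$\overline{\Os} \subset W$.
\item[(b)] Every $\Rs(W)$ has $\Omega$ as a cyclic and separating vector.
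\item[(c)] The modular conjugation $J_W$ of $(\Rs(W),\Omega)$ maps
$\Rs(W_1)$ onto $\Rs(\lambda_W W_1)$ for all $W_1 \in \Ws$, where
$\lambda_W$ is the reflection about the edge of $W$.
\end{enumerate}

\noindent By \cite{BDFS,BS2} there is then a continuous (anti)unitary
representation $U$ of the proper Poincar\'e group which acts covariantly,
fixes $\Omega$ and satisfies $U(\lambda_W)=J_W$. Moreover,
$\Rs(W)'=\Rs(W')$. We write $\alpha_g = {\rm Ad}\,U(g)$ and denote by
$E_0$ the projection onto the translation invariant vectors.

Put $x^\pm = x^1 \pm x^0$, $x_\perp=(0,0,x^2,x^3)$ and $e=(0,1,0,0)$, and
fix the wedge $W_0=\{x \mid x^\pm>0\}$. Its reflection is $\lambda$, its
modular objects are $J$ and $\Delta$, and its boosts $\Lambda_t$ multiply
$x^\pm$ by $\exp(\pm t)$. The unitaries $U(g)$ with $gW_0=W_0$ commute
with $J$ and $\Delta$. With $j(C)=JCJ$ one has
\begin{equation} \label{rp}
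\langle \Delta^{1/4}C\Omega, \Delta^{1/4}B\Omega\rangle = \omega(j(C)B) \, ,
\qquad B,C \in \Rs(W_0) \, .
\end{equation}
The vectors $\Delta^{1/4}B\Omega$ are dense in $\Hs$. By (a) and
Kaplansky's theorem this remains so if $B$ is restricted to the algebras
$\Rs(\Os)$ with $\overline{\Os}\subset W_0$.

\begin{lemma} \label{transfer}
Let $a \in \overline{W_0}$ with $a_\perp=0$, and let
$A \in \Rs(W_0) \cap \Rs(W_0'+a)$. There is a bounded operator $T(A,a)$
with
$$T(A,a)\,\Delta^{1/4}B\Omega = \Delta^{1/4}A\,\alpha_a(B)\Omega \, ,
\qquad B \in \Rs(W_0) \, .$$
It satisfies $\|T(A,a)\| \leq \|A\|$ and
$T(A,a)^*=T(\alpha_a(j(A)),a)$.
\end{lemma}

\begin{proof}
The operator $T=T(A,a)$ is well defined on $\Delta^{1/4}\Rs(W_0)\Omega$,
since $\Omega$ is separating, and it leaves this domain invariant. As
$\lambda a=-a$, the operator $A^\dagger=\alpha_a(j(A))$ lies in the same
algebra as $A$. In particular it commutes with $\alpha_a(C)$ for
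$C\in\Rs(W_0)$. Translation invariance gives
$$\omega\big(j(C)\,A\,\alpha_a(B)\big) =
\omega\big(j(A^\dagger\alpha_a(C))\,B\big) \, ,$$
so by (\ref{rp}) $T(A^\dagger,a)$ is a formal adjoint of $T$. Put
$S=T(A^\dagger,a)\,T$ and $v=\Delta^{1/4}B\Omega$. Repeated use of the
Schwarz inequality yields
\begin{equation} \label{schwarz}
\|Tv\|^2 = \langle v,Sv\rangle \leq
\|v\|^{2-2^{1-m}} \, \langle v,S^{2^m}v\rangle^{2^{-m}} \, .
\end{equation}
By (\ref{rp}), $\langle v,S^kv\rangle \leq \|A\|^{2k}\|B\|^2$. The bound
follows as $m\to\infty$.
\end{proof}

For $x \in \overline{W_0}$ set $T(x)=T(1,x-x_\perp)\,U(x_\perp)$. The
unitary $U(x)$ maps the core $\Rs(W_0)\Omega$ of $\Delta^{1/2}$ into itself
and preserves the graph norm there. Hence
\begin{equation} \label{intertwine}
T(x)\,\Delta^{1/4}\Psi = \Delta^{1/4}U(x)\Psi \, , \qquad
\Psi \in D(\Delta^{1/2}) \, .
\end{equation}
The operators $T(x)$ with $x_\perp=0$ form a semigroup of self-adjoint
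contractions, which is weakly continuous by (\ref{rp}) and commutes with
the transverse translations. So there are commuting self-adjoint operators
$Q_\pm\geq0$ and $\Pi=(\Pi_2,\Pi_3)$ such that
$$T(x)=\exp\big(-x^+Q_+-x^-Q_-+i\,x_\perp\!\cdot\Pi\big) \, .$$
We put $H=Q_++Q_-$ and $Q=Q_+-Q_-$.

To compare $H$ with $\Pi$ we need a theorem of Fr\"ohlich \cite{Fr} and
Klein and Landau \cite{KlLa}. Let $D_\vartheta$, $0\leq\vartheta\leq1$, be
decreasing subspaces of $\Hs$ such that $\bigcup_{\vartheta>0}D_\vartheta$
is dense. Let $G(\vartheta)$ be symmetric operators on $D_\vartheta$,
weakly continuous in $\vartheta$, with $G(0)=1$,
$G(\vartheta)D_{\vartheta+\vartheta'}\subset D_{\vartheta'}$ and
$G(\vartheta')G(\vartheta)=G(\vartheta+\vartheta')$ on
$D_{\vartheta+\vartheta'}$. Then there is a self-adjoint operator $L$ with
$G(\vartheta)\subset\exp(\vartheta L)$.

\begin{prop} \label{cone}
Under the standing assumptions, $H^2-Q^2=4Q_+Q_-\geq|\Pi|^2$.
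\end{prop}

\begin{proof}
Let $R_\vartheta$ be the rotations in the $(x^1,x^2)$--plane. Let
$D_\vartheta$ be spanned by the vectors $\Delta^{1/4}A\Omega$,
$A\in\Rs(\Os)$, where $R_{\vartheta'}\overline{\Os}\subset W_0$ for
$0\leq\vartheta'\leq\vartheta$. On $D_\vartheta$ define
$G(\vartheta)=\Delta^{1/4}U(R_\vartheta)\Delta^{-1/4}$. These operators are
symmetric by (\ref{rp}), because $\lambda R_\vartheta\lambda=R_{-\vartheta}$.
The other hypotheses of the quoted theorem are immediate, and we obtain $L$.

Let $v=\Delta^{1/4}A\Omega$ with $A\in\Rs(\Os)$ and
$\overline{\Os}\subset W_0$. For small $\varepsilon>0$, $v$ is the image
under $G(\varepsilon)$ of a vector in $D_{2\varepsilon}$. Hence
$\exp(\vartheta L)v=\Delta^{1/4}U(R_\vartheta)A\Omega$ for
$|\vartheta|\leq\varepsilon$, and the left side is analytic in the strip
$|\Re\vartheta|<\varepsilon$. The same holds for $T(e)v$. Since
$U(R_\vartheta)U(e)=U(R_\vartheta e)U(R_\vartheta)$, we get
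$$\exp(\vartheta L)\,T(e)v=
\exp(-\cos\vartheta\,H+i\sin\vartheta\,\Pi_2)\,\exp(\vartheta L)v$$
for small real $\vartheta$. Take the scalar product with a vector $u$ of
compact spectral support with respect to $(H,\Pi_2)$, and let the factor
containing $H$ act on $u$. Both sides are then analytic in the strip. At
$\vartheta=i\tau$, $\tau\in\RR$, this gives
$$\langle u,\exp(i\tau L)\,T(e)v\rangle=
\langle\exp(-\cosh\tau\,H-\sinh\tau\,\Pi_2)\,u,\ \exp(i\tau L)v\rangle\,.$$
The left side is bounded by $\|u\|\|v\|$, and the vectors $v$ are dense.
So $\exp(-\cosh\tau\,H-\sinh\tau\,\Pi_2)$ is a contraction for every
$\tau$, which means $H\geq|\Pi_2|$.

By (\ref{intertwine}), the joint spectrum of $(Q_+,Q_-,\Pi)$ is invariant
under rotations of $\Pi$ and under the scalings
$Q_\pm\mapsto\exp(\pm t)Q_\pm$. Therefore
$\exp(t)Q_++\exp(-t)Q_-\geq|\Pi|$ for all $t$. Taking the infimum over $t$
proves the claim.
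\end{proof}

We can now define the second representation of the translations,
$$\Uh(z)=\exp i\big(z^0H+z^1Q+z^2\Pi_2+z^3\Pi_3\big) \, .$$
It extends to contractions for $\Im z$ in the closed forward cone
$\overline{V}_+$. Let $c$ be the complex boost $\Lambda_{i\pi/2}$, that is,
$cx=(ix^1,ix^0,x^2,x^3)$. Then $T(x)=\Uh(cx)$.

\begin{theorem} \label{chains}
Under the standing assumptions, $\Uh$ satisfies the relativistic spectrum
condition, and the space of its ground states is $\ker H=E_0\Hs$. Let
$(A_k,a_k)$, $k=1,\ldots,n$, be as in Lemma \ref{transfer}, let
$x_k\in\overline{W_0}$, and put $y_1=0$, $y_{k+1}=y_k+a_k+x_k$. Then
$$\omega\big(\alpha_{y_1}(A_1)\cdots\alpha_{y_n}(A_n)\big)=
\langle\Omega,T_1\,\Uh(cx_1)\,T_2\cdots\Uh(cx_{n-1})\,T_n\,\Omega\rangle\,,$$
where $T_k=T(A_k,a_k)$. In particular, the left side extends analytically
to the tube $\Im cx_k\in V_+$ and is bounded there by $\prod_k\|A_k\|$.
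\end{theorem}

\begin{proof}
The spectrum condition is Proposition \ref{cone}. The formula follows from
Lemma \ref{transfer}, relation (\ref{intertwine}) and
$\Delta^{1/4}\Omega=\Omega$.

By Lorentz covariance, the spectral measure of the translations $U$ gives
no weight to the set $\{p\neq0\mid p_1=0\}$. So the means of $U(se)$,
$s>0$, converge to $E_0$. For $B,C\in\Rs(W_0)$ it follows that
$$\lim_{s\to\infty}\langle\Delta^{1/4}C\Omega,\exp(-sH)\Delta^{1/4}B\Omega\rangle
=\langle\Delta^{1/2}C\Omega,E_0B\Omega\rangle \, .$$
According to \cite[Props.\ 3.1, 3.2]{BS3}, $E_0\Hs$ is generated from
$\Omega$ by a subalgebra of the center of $\Rs(W_0)$. Hence
$\Delta E_0=E_0$, and the limit equals
$\langle\Delta^{1/4}C\Omega,E_0\Delta^{1/4}B\Omega\rangle$.
\end{proof}

Every local observable has a translate to which the theorem applies. In a
vacuum with the Bisognano--Wichmann property, $\Uh$ coincides with the
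translations $U$. In general the two differ, but the degenerate invariant
states studied in \cite{BS3} are precisely the ground states of $H$.

\section{Reconstruction of the vacuum}

By a \emph{scalar field associated with the net} we mean a Hermitian
scalar field $\phi$ on $\Hs$ with the following properties. It satisfies
the Wightman axioms of domain, temperedness, locality and covariance under
$U(\Pid)$ \cite{StWi}; the spectrum condition is not required. It obeys
$j(\phi(f))=\phi(\overline{f}\circ\lambda)$. Finally, the closure of
$\phi(f)$ is affiliated with $\Rs(W)$ whenever $\supp f\subset W$.

Let $w_n$ be the $n$--point functions of $\phi$, and let $\Fs$ be the
algebra generated by the $\phi(f)$ with compact support in $W_0$. Each
$X\in\Fs$ commutes weakly with $\Rs(W_0)'$. Hence
$X\Omega\in D(\Delta^{1/2})$ and $\Delta^{1/2}X\Omega=JX^*\Omega$, so
(\ref{rp}) holds on $\Fs$ as well.

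As in the Euclidean reconstruction theorem \cite{OS}, the growth of the
correlation functions with $n$ has to be restricted. Let $B_\varepsilon$ be
the Euclidean ball of radius $\varepsilon$ about the origin.

\begin{enumerate}
\item[(d)] There are constants $C,N$ such that for all
$0<\varepsilon\leq1$, all $n$ and all $f_k\in C_c^\infty(B_\varepsilon)$,
$$\Big\|\prod_{k=1}^n\alpha_{4k\varepsilon e}(\phi(f_k))\,\Omega\Big\|
\leq\prod_{k=1}^n C\varepsilon^{-N}\|f_k\|_{C^N}\,.$$
\end{enumerate}

\noindent The factors in (d) are spacelike separated. The bound holds for
free fields of either sign of the energy and for their sums. For real
$f_k$, the factors are then commuting Gaussian variables whose covariances
are summable along the chain.

Recall that $(x_1,\ldots,x_n)$ is a Jost point if all differences
$\xi_k=x_{k+1}-x_k$ lie in one Lorentz transform of $W_0$. These are the
real points of the extended tube \cite{Jo,StWi}.

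\begin{theorem} \label{vacuum}
Let the standing assumptions hold, and let $\phi$ be a scalar field
associated with the net which satisfies (d). There is a unique family of
tempered distributions $\widehat{w}_n$ which satisfies the Wightman
conditions of Poincar\'e invariance, hermiticity, positivity, locality and
the spectrum condition, and which coincides with $w_n$ at all Jost points.
If $E_0\Hs=\CC\Omega$, the resulting theory has a unique vacuum.
\end{theorem}

\begin{proof}
Let $\Ks$ be the closure of $\Delta^{1/4}\Fs\Omega$. By
(\ref{intertwine}) it is invariant under all $T(x)$, so it reduces $\Uh$.
We work in $\Ks$ and proceed in four steps.

\smallskip\noindent\emph{Transfer operators.}
For $f\in C_c^\infty(B_\varepsilon)$ and $X\in\Fs$ put
$$T_\varepsilon(f)\,\Delta^{1/4}X\Omega=
\Delta^{1/4}\alpha_{2\varepsilon e}(\phi(f))\,\alpha_{4\varepsilon e}(X)\Omega\,.$$
The computation in Lemma \ref{transfer} shows that
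$T_\varepsilon(\overline{f}\circ\lambda)$ is a formal adjoint, so this
operator is well defined. Let
$S=T_\varepsilon(\overline{f}\circ\lambda)T_\varepsilon(f)$ and
$v=\Delta^{1/4}X\Omega$. Then
$\langle v,S^kv\rangle=\omega(j(X)Z_kX_k)$, where $Z_k$ is a translate of a
product as in (d) with $2k$ factors and $X_k=\alpha_{8k\varepsilon e}(X)$.
The operators $j(X)$, $Z_k$, $X_k$ are mutually spacelike separated, so
$$\langle v,S^kv\rangle\leq\|Z_k^*\Omega\|\,\|j(X)X_k\Omega\|
\leq\big(C\varepsilon^{-N}\|f\|_{C^N}\big)^{2k}\,\|X^*X\Omega\|\,.$$
Now (\ref{schwarz}) gives
$\|T_\varepsilon(f)\|\leq C\varepsilon^{-N}\|f\|_{C^N}$.

\smallskip\noindent\emph{The field at a point.}
Let $F_r$ be the spectral projection of $H$ for $[0,r]$. By Proposition
\ref{cone}, $T(x)$ is defined on $F_r\Ks$ for all $x\in\RR^4$, with an
exponent of norm at most $\sqrt2\,r|x|$. If $f_x$ denotes the translate of
$f$ by $x$, the definitions give
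$$T_{\varepsilon'}(f_x)=T(\delta e+x)\,T_\varepsilon(f)\,T(\delta e-x)\,,
\qquad\delta=2(\varepsilon'-\varepsilon)\,,$$
for $\varepsilon<\varepsilon'\leq1$ and $|x|<\varepsilon'-\varepsilon$.
Consequently
$\Phi_r(f)=F_r\exp(2\varepsilon H)T_\varepsilon(f)\exp(2\varepsilon H)F_r$
does not depend on $\varepsilon$. It is an operator valued distribution on
$B_1$, and $\Phi_r(f_x)=T(x)\Phi_r(f)T(-x)$ for small $x$. So the
distribution $T(-x)\Phi_r(x)T(x)$ has vanishing derivatives, and there is a
bounded operator $\Phi_r$ with
$$\Phi_r(f)=\int f(x)\,T(x)\,\Phi_r\,T(-x)\,dx\,.$$
The operators $\Phi_r$ are consistent as $r$ varies. They are Hermitian,
because $\Phi_r(f)^*=\Phi_r(\overline{f}\circ\lambda)$. They therefore
define a Hermitian form $\Phi$ on the vectors of bounded energy.

Choose $\varepsilon=1/(10+10r)$ and $f(x)=\varepsilon^{-4}f_0(x/\varepsilon)$,
where $f_0\in C_c^\infty(B_1)$ is nonnegative with integral $1$. Then
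$$\|\Phi_r(f)-\Phi_r\|\leq(\exp(3\varepsilon r)-1)\,\|\Phi_r\|
\leq\tfrac12\|\Phi_r\|\,,$$
and hence $\|\Phi_r\|\leq2\|\Phi_r(f)\|\leq C'(1+r)^{2N+4}$. Summing over
unit energy intervals, we find that $(1+H)^{-m}\Phi(1+H)^{-m}$ is bounded
for $m=2N+6$.

A form with such an energy bound defines a field \cite{FrHe}. The integrals
of $\Uh(x)\Phi\,\Uh(-x)$ against Schwartz functions are operators which
leave $\bigcap_lD(H^l)$ invariant and depend continuously on the test
function. Let $\widehat{w}_n$ be the $n$--point functions of this field in
$\Omega$. They are tempered, translation invariant, Hermitian and positive,
and they satisfy the spectrum condition. They are the boundary values of
the functions
$$\widehat{W}_n(\zeta_1,\ldots,\zeta_{n-1})=
\langle\Omega,\Phi\,\Uh(\zeta_1)\,\Phi\cdots\Uh(\zeta_{n-1})\,\Phi\,\Omega\rangle\,,$$
which are analytic for $\Im\zeta_k\in V_+$.

\smallskip\noindent\emph{Lorentz invariance.}
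Let all $\xi_k$ lie in $W_0$, and take $\varepsilon$ so small that
$\xi_k-4\varepsilon e\in W_0$. For $f_k\in C_c^\infty(B_\varepsilon)$,
$$\omega\Big(\prod_k\alpha_{x_k}(\phi(f_k))\Big)=\langle\Omega,
T_\varepsilon(f_1)\,T(\xi_1-4\varepsilon e)\,T_\varepsilon(f_2)\cdots
T_\varepsilon(f_n)\,\Omega\rangle\,.$$
Inserting
$T_\varepsilon(f)=\int f(y)\,T(2\varepsilon e+y)\,\Phi\,T(2\varepsilon e-y)\,dy$,
we obtain
\begin{equation} \label{jost}
w_n(x_1,\ldots,x_n)=\widehat{W}_n(c\,\xi_1,\ldots,c\,\xi_{n-1})\,,
\qquad\xi_k\in W_0\,.
\end{equation}
The left side is annihilated by the generators of the Lorentz group. By
the identity theorem, so is $\widehat{W}_n\circ c$ on its whole domain.
Since $c$ normalizes the complexified Lorentz algebra, $\widehat{W}_n$ is
annihilated by these generators too. Thus $\widehat{W}_n$ and
$\widehat{w}_n$ are Lorentz invariant.

By the Bargmann--Hall--Wightman theorem, $\widehat{W}_n$ extends to the
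extended tube as a function invariant under the complex Lorentz group. It
equals $\widehat{w}_n$ at the Jost points \cite{StWi}. So $c$ may be
omitted in (\ref{jost}), and Lorentz invariance gives $w_n=\widehat{w}_n$
at every Jost point.

\smallskip\noindent\emph{Locality.}
Here we follow Jost \cite{Jo}. Fix $k$, and let $\Sigma$ be the connected
real analytic manifold on which $\zeta_k$ is real and spacelike and
$\Im\zeta_l\in V_+$ for $l\neq k$. It lies in the extended tube, since a
small complex boost moves $\zeta_k$ into the tube. The exchange of $x_k$
and $x_{k+1}$ acts by
$$\pi:(\zeta_{k-1},\zeta_k,\zeta_{k+1})\mapsto
(\zeta_{k-1}+\zeta_k,\,-\zeta_k,\,\zeta_k+\zeta_{k+1})$$
and leaves $\Sigma$ invariant. Let $e'=(0,0,1,0)$, and consider the real
point with $\xi_k=e'$ and $\xi_l=e$ for $l\neq k$. Its differences lie in
the wedge pointing in the direction $e+e'$. Those of its image under $\pi$
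lie in the wedge pointing in the direction $2e-e'$. So both are Jost
points, and locality of $\phi$ gives
$\widehat{W}_n\circ\pi=\widehat{W}_n$ on a real, hence on a complex,
neighborhood of this point. That neighborhood meets $\Sigma$, so the
identity holds on all of $\Sigma$. Its boundary value is the locality
condition for $\widehat{w}_n$.

\smallskip
Uniqueness holds because Wightman functions are determined by their values
at the Jost points. The last assertion follows from $\ker H=E_0\Hs$.
\end{proof}

The same proof applies to any finite number of scalar fields. If $U$
satisfies the spectrum condition, uniqueness gives $\widehat{w}_n=w_n$.

\section{Absence of tachyons and factorization}

We turn to the actual energy--momentum $p$, defined by
$$U(x)=\exp i\big(p_+x^++p_-x^-+x_\perp\!\cdot\Pi\big)\,.$$
The same letters will denote these operators and the coordinates on
momentum space. A momentum is spacelike if $\mu^2=4p_+p_-+|\Pi|^2>0$.
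Spacelike momenta do occur in the tensor product example of the
Introduction, so they cannot be excluded altogether. What can be excluded
are \emph{scalar tachyons}. By this we mean the natural representations of
$\Pid$ on $L^2(\sigma)$, where $\sigma\neq0$ is a Lorentz invariant Radon
measure on the open set of spacelike momenta.

\begin{theorem} \label{tachyon}
Let the standing assumptions hold, and let $\Omega$ be cyclic for
$\Rs(\Os)$ for some double cone $\Os$. Then $U$ contains no scalar tachyon.
\end{theorem}

\begin{proof}
Let $h\in C_c^\infty(\RR^2\setminus\{0\})$ with $0\leq h\leq1$, and put
$$b_t(\eta_1,\eta_2)=\exp(t)\,\langle\eta_1,h(\Pi)\,U(\Lambda_t)\eta_2\rangle\,,
\qquad t\geq0\,.$$
We show that $b_t\to0$ on all smooth vectors of $U$, and that this fails
for scalar tachyons. For a smooth vector $\eta$, let $\|\eta\|_k$ be the
sum of the norms of the vectors obtained by applying to $\eta$ at most $k$
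elements of a fixed basis of generators.

\smallskip\noindent\emph{A uniform bound.}
Let $\rho(s)=1+s^2$. The vector fields
$Y_l=\Pi_l\,\partial/\partial p_+-2p_-\,\partial/\partial\Pi_l$, $l=2,3$,
generate Lorentz transformations of momentum space. Put
$g_l=\Pi_lh/|\Pi|^2$ and $G_l=g_l\arctan(\exp(t)p_+)$. The functions $G_l$
are bounded uniformly in $t$, and
$$\sum_lY_lG_l=\frac{\exp(t)\,h}{\rho(\exp(t)p_+)}
-2p_-\arctan(\exp(t)p_+)\sum_l\frac{\partial g_l}{\partial\Pi_l}\,.$$
Let $\eta$ be smooth, and differentiate the expectation value of $G_l(p)$
along the orbit of $\eta$ under the Lorentz transformations generated by
$Y_l$. This gives
$|\langle\eta,(Y_lG_l)(p)\eta\rangle|\leq C\|\eta\|_1^2$. The same argument
applies with $p_+$ and $p_-$ interchanged. As $\rho\geq1$, we conclude that
\begin{equation} \label{trace}
\big\|h(\Pi)^{1/2}\rho(\exp(t)p_\pm)^{-1}\eta\big\|^2
\leq C\exp(-t)\,\|\eta\|_1^2\,,
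\end{equation}
with $C$ independent of $t$. Now
$U(\Lambda_t)p_\pm U(\Lambda_t)^{-1}=\exp(\pm t)p_\pm$. Therefore
$\langle\eta_1,h(\Pi)U(\Lambda_t)\eta_2\rangle$ equals
$$\big\langle\rho(\exp(t)p_+)^{-1}\rho(p_-)\eta_1,\
h(\Pi)\,U(\Lambda_t)\,\rho(\exp(t)p_-)^{-1}\rho(p_+)\eta_2\big\rangle\,.$$
Applying (\ref{trace}) to both factors, we obtain
\begin{equation} \label{uniform}
|b_t(\eta_1,\eta_2)|\leq C\,\|\eta_1\|_3\,\|\eta_2\|_3\,,\qquad t\geq0\,.
\end{equation}

\smallskip\noindent\emph{Decay.}
Let $\eta_1\in\Rs(W_0'-e)\Omega$ and $\eta_2\in\Rs(W_0+e)\Omega$. Then
$\eta_1=U(-e)\Delta^{1/2}C_1\Omega$ and $\eta_2=U(e)C_2\Omega$ with
$C_1,C_2\in\Rs(W_0)$. By (\ref{intertwine}),
$$b_t(\eta_1,\eta_2)=\exp(t)\,\langle\Delta^{1/4}C_1\Omega,\
h(\Pi)\,T(a)\,U(\Lambda_t)\,\Delta^{1/4}C_2\Omega\rangle\,,$$
where $a=e+\Lambda_te$. Proposition \ref{cone} gives
$$a^+Q_++a^-Q_-\geq(a^+a^-)^{1/2}\,|\Pi|\geq\exp(t/2)\,|\Pi|\,.$$
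Since $|\Pi|$ is bounded away from zero on the support of $h$, it follows
that $b_t(\eta_1,\eta_2)\to0$ as $t\to\infty$.

Choose translates $\Os_1,\Os_2$ of $\Os$ whose closures lie in $W_0'-e$ and
$W_0+e$, respectively. If $u\in C_c^\infty(\Pid)$ is supported close to the
identity, the preceding conclusion applies to all
$\eta_i\in U(u)\Rs(\Os_i)\Omega$. Now $\Rs(\Os_i)\Omega$ is dense in $\Hs$,
and $\|U(u)\Psi\|_3\leq C_u\|\Psi\|$. So by (\ref{uniform}) the conclusion
extends to all $\eta_i\in U(u)\Hs$. Letting $u$ run through an approximate
identity and using (\ref{uniform}) again, we find that
$b_t(\eta_1,\eta_2)\to0$ for all smooth $\eta_1,\eta_2$.

\smallskip\noindent\emph{Scalar tachyons.}
Suppose that $L^2(\sigma)$ is a subrepresentation. Use as coordinates
$\mu,p_+,p_-$ and the polar angle $\varphi$ of $\Pi$. Then
$d\sigma=d\tau(\mu)\,dp_+\,dp_-\,d\varphi$ for some measure $\tau\neq0$.
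Let $\eta\geq0$ be a smooth function with compact support in the spacelike
region; it is a smooth vector. Substituting $q=\exp(t)p_+$, and displaying
only the arguments $p_\pm$, we get
$$b_t(\eta,\eta)=\int d\tau\,d\varphi\,dq\,dp_-\ h\,
\eta(\exp(-t)q,\,p_-)\ \eta(q,\,\exp(-t)p_-)\,.$$
By dominated convergence this tends to
$$\int d\tau\,d\varphi\ h\int\eta(0,p_-)\,dp_-\int\eta(q,0)\,dq\,,$$
where $h$ is evaluated at $|\Pi|=\mu$. The limit is strictly positive if
$\eta$ and $h$ are positive at a point with $p_\pm=0$ and
$|\Pi|\in\supp\tau$. This is a contradiction.
\end{proof}

The two--point function of a scalar field is the Fourier transform of a
Lorentz invariant positive measure $\nu$, and the vectors $\phi(f)\Omega$
span the subrepresentation $L^2(\nu)$. The theorem shows that $\nu$
vanishes on the spacelike momenta. Let $\Delta_+(\,\cdot\,;m)$ be the
two--point function of the free field of mass $m$.

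\begin{cor} \label{lehmann}
Under the hypotheses of Theorem \ref{tachyon}, every scalar field
associated with the net has a two--point function of the form
$$w_2(x,y)=c_0+\int\Delta_+(x-y;m)\,d\nu_+(m)+\int\Delta_+(y-x;m)\,d\nu_-(m)\,,$$
with $c_0\geq0$ and positive measures $\nu_\pm$ on $[0,\infty)$.
\end{cor}

We call the field \emph{forward} if $\nu_-=0$ and \emph{backward} if
$\nu_+=0$. This concerns the two--point function only. The final theorem
shows that it nevertheless determines the structure of the whole theory.
Its hypothesis $E_0\Hs=\CC\Omega$ holds in almost every sector of the
central decomposition established in \cite{BS3}.

\begin{theorem} \label{product}
Let the hypotheses of Theorem \ref{tachyon} hold, and let
$E_0\Hs=\CC\Omega$. Let $\{\phi_i\}$ be scalar fields associated with the
net, each of them forward or backward. Suppose that $\Omega$ is an analytic
vector for $\phi_i(f)$ whenever $f$ is real with compact support, and that
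the closures of those $\phi_i(f)$ with $\supp f\subset W$ generate
$\Rs(W)$. Then
$$\Hs=\Hs_+\otimes\Hs_-\,,\quad\Omega=\Omega_+\otimes\Omega_-\,,\quad
U=U_+\otimes U_-\,,\quad\Rs(W)=\Rs_+(W)\otimes\Rs_-(W)\,,$$
where the two factors are generated by the forward and the backward fields.
The translations $U_\pm$ have spectrum in $\pm\overline{V}_+$, and the
modular group of $(\Rs_\pm(W_0),\Omega_\pm)$ is
$t\mapsto U_\pm(\Lambda_{\mp2\pi t})$.
\end{theorem}

\begin{proof}
Let $f$ be real with compact support in $W_0$. The closure of $\phi_i(f)$
has the dense set $\Rs(W_0)'\Omega$ of analytic vectors, so it is
self-adjoint.

We first note a uniqueness property. Let $S_1,S_2$ be self-adjoint
operators affiliated with $\Rs(W_0)$, for which $\Omega$ is analytic, and
suppose $S_1\Omega=S_2\Omega$. For $B\in\Rs(W_0)'$ one has
$\langle B\Omega,S_l^{k+1}\Omega\rangle=\langle BS_l\Omega,S_l^k\Omega\rangle$.
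By induction, $S_1^k\Omega=S_2^k\Omega$ for all $k$. Hence
$\exp(isS_1)\Omega=\exp(isS_2)\Omega$ for small $s$, and since $\Omega$ is
separating, $S_1=S_2$.

Write $U(\Lambda_t)=\exp(itK)$, and let $\phi_i$ be forward. By Corollary
\ref{lehmann} the vector $\Psi=\phi_i(f)\Omega$ has its spectral support in
$\overline{V}_+$. The imaginary part of $\Lambda_zx$ lies in $V_+$ for
$x\in W_0$ and $0<\Im z<\pi$. Continuing $U(\Lambda_t)\Psi$ to $t=i\pi$, as
in \cite{BiWi}, we obtain
$$\exp(-\pi K)\Psi=\phi_i(f\circ\lambda)\Omega=J\Psi=\Delta^{1/2}\Psi\,.$$
The operators $K$ and $\Delta$ commute strongly, so their joint spectral
measure in $\Psi$ is concentrated on $\log\Delta=-2\pi K$. Thus
$\Delta^{it}\Psi=U(\Lambda_{-2\pi t})\Psi$. By the uniqueness property,
$\Delta^{it}$ and $U(\Lambda_{-2\pi t})$ have the same adjoint action on
the closure of $\phi_i(f)$. For a backward field the same holds with
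$\Lambda_{2\pi t}$.

For any region, let $\Rs_\pm(\,\cdot\,)$ be the algebras generated by the
forward, respectively backward, fields localized there. Fields which are
both are counted as forward. We have shown that the unitaries
$$\Delta^{-it/4\pi}\,U(\Lambda_{t/2})\,,$$
which fix $\Omega$, act as the boosts $\Lambda_t$ on $\Rs_+(W_0)$ and
trivially on $\Rs_-(W_0)$. By covariance, every wedge has such unitaries.

Let $A\in\Rs_+(\Os_1)$ and $B\in\Rs_-(\Os_2)$ for double cones
$\Os_1,\Os_2$, and let $g$ be a boost of a wedge containing both. Then
$\omega(\alpha_g(A)B)=\omega(AB)$, and $[A,B]=0$ implies
$[\alpha_g(A),B]=0$. As $r\to\infty$, the wedge $W_0-re$ eventually
contains both double cones, and its boost with parameter $s/r$ converges to
the time translation by $s$. The two statements therefore hold for time
translations in every Lorentz frame, and by iteration for all translations.

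Some translate of $A$ commutes with $B$, so $[A,B]=0$. Averaging
$\omega(\alpha_x(A)B)=\omega(AB)$ over $x$ gives
$\omega(AB)=\omega(A)\omega(B)$. Let $\Hs_\pm$ be the closed spans of the
vectors $\Rs_\pm(\Os)\Omega$, as $\Os$ varies. Then
$AB\Omega\mapsto A\Omega\otimes B\Omega$ extends to a unitary from $\Hs$
onto $\Hs_+\otimes\Hs_-$. It factorizes $\Omega$, $U$ and the wedge
algebras, and the modular groups of the factors are those found above.

Finally, let $\ell=(1,1,0,0)$. The translations $U_\pm(s\ell)$, $s\geq0$,
map $\Rs_\pm(W_0)$ into itself, and the modular group rescales $s$ by
$\exp(\mp2\pi t)$. By Wiesbrock's converse \cite{Wi} of Borchers' theorem,
the generator of $U_+(s\ell)$ is therefore positive. The same result,
applied to the commutant, shows that the generator of $U_-(s\ell)$ is
negative. Lorentz covariance completes the proof.
\end{proof}

In particular, a theory which satisfies these hypotheses and does not
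factorize is a vacuum theory, up to the choice of the direction of time.

\section{Final comments}

The CGMA constrains only the modular conjugations, which carry no
information about the direction of time: a wedge algebra and its commutant
share the same one. The results above indicate that this is essentially all
that the condition leaves undetermined. It always provides a positive
Hamiltonian of which the state is a ground state. For scalar fields
satisfying (d), it provides a complete vacuum theory with the same
correlations at the Jost points. In the situation of Theorem
\ref{product}, the only freedom left is a choice of the arrow of time in
each of two independent subsystems. There the modular stability condition
of \cite{BDFS} serves only to make the two choices agree.

Two restrictions remain. We have not shown that (d) can be dispensed with
in Theorem \ref{vacuum}. Nor have we shown that a field for which both
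measures in Corollary \ref{lehmann} are nonzero splits into a forward and a
backward field associated with the net. Such a splitting would be the main
step in removing the assumption on the two--point functions from Theorem
\ref{product}. Theorems \ref{chains} and \ref{tachyon} are subject to
neither restriction and do not presuppose the existence of fields.

\end{document}
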